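\documentclass[twocolumn,prl,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Exponentially accurate estimates of dynamical complexity from ordinal patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Permutation entropy is turned into an estimator of the Kolmogorov-Sinai entropy whose bias decreases exponentially with the window length. The correction is the Shannon entropy of the two ends of each ordinal cylinder, measured at two different resolutions. It requires neither a generating partition nor the fractal dimension. The error bound is proved for hyperbolic attractors of maps and flows, with any number of unstable directions, and for Benedicks-Carleson H\'enon attractors. When correlations decay at least as a power law, $N$ data give an error that is a negative power of $N$. By contrast, the earlier correction based on cylinder widths is proved to leave a bias of order at least the inverse window length in a chaotic flow.
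\end{abstract}

\maketitle

The Kolmogorov-Sinai (KS) entropy $h_{KS}$ measures how fast a chaotic system produces information~\cite{ER}. It is hard to extract from a scalar signal, because a generating partition is rarely available. Bandt and Pompe~\cite{BP} avoided the choice of a partition by recording only the order of $m$ consecutive values. The entropy $K_P(m)$ of these ordinal patterns grows at the rate $h_{KS}$ for piecewise monotone interval maps~\cite{BKP,GK}, though not for all continuous maps~\cite{MS}. In applications the speed of convergence is decisive. An entropy computed from $N$ data cannot exceed $\ln N$, so only windows with $m=O(\ln N)$ are usable, and a bias of order $1/m$ disappears only logarithmically with the amount of data.

Politi~\cite{Politi} traced the slow convergence to the narrowing of the cylinders, the sets of trajectories that share a pattern. He compensated for it with the mean logarithm of the cylinder width, multiplied by the information dimension $D$. This prescription rests on a scaling argument and performs well in simulations, including hyperchaotic ones, but $D$ must be known or fitted. Watt and Politi~\cite{WP} later separated the resolution from the window length. They found numerically that convergence improves, and also that the cells become too elongated to be described by one width. The conditional entropy of ordinal patterns~\cite{UK} is exact in special cases, such as periodic dynamics and binary Markov shifts. To my knowledge, none of these estimators has a proven error bound for a general class of multidimensional attractors.

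In this Letter I keep Politi's idea of correcting $K_P$ by the dispersion inside the cylinders, but measure the dispersion by an entropy. The dimension then drops out, and the bias becomes exponentially small (Theorem~1). This gives a power-law error for finite records (Theorem~2). I also show that the width correction cannot achieve such an accuracy (Theorem~3).

{\it Models}: Let $f$ be a $C^2$ diffeomorphism; for a flow, $f$ is the map over one sampling interval $T$. Let $\mu$ be an ergodic Sinai-Ruelle-Bowen (SRB) measure with compact support $X$. This means that there are $u\ge1$ positive Lyapunov exponents and that $\mu$ has densities along unstable manifolds. Write $E^u$ for the unstable space, $E^{cs}$ for the sum of the other Oseledets spaces, and $\Pi$ for the projection onto $E^u$ along $E^{cs}$. The entropy per sample obeys Pesin's formula~\cite{LS}
\begin{equation}
h_{KS}=\int\ln J\,d\mu,\qquad J=|\det Df|_{E^u}| .
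\label{pesin}
\end{equation}

The signal is $z_j=\varphi(f^jx)$, with $\varphi$ of class $C^2$ and $x$ drawn from $\mu$. As in Ref.~\cite{Politi}, I assume that delay coordinates are faithful~\cite{Takens}: for some $d$ they embed a neighborhood of $X$ in $\mathbb R^d$. I therefore identify
\[
x_j=f^jx=(z_j,\dots,z_{j+d-1})
\]
and use Euclidean distances. Let $L>1$ be a Lipschitz constant of $f$ on $X$. Positive constants independent of $m$ are denoted by $C$ and $c$. A quantity is called {\it negligible} if it is $O(e^{-cm})$.

Hyperbolicity at a point is expressed by the bounds
\begin{equation}
\begin{gathered}
\|Df^{-n}|_{E^u}\|\le Qe^{-\lambda n},\quad
\|Df^{n}|_{E^{cs}}\|\le Qe^{\eta n},\\
\|\Pi\|\le Q,
\end{gathered}
\label{hyp}
\end{equation}
for all $n\ge0$, where $\lambda>0$ is fixed. Neutral directions are allowed. I consider two classes of systems, the first contained in the second.

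(U) {\it Uniform systems.} The bounds hold almost everywhere with $\eta=0$ and a constant $Q$, and $X$ is connected. Moreover, the average of any continuous function over $m$ steps deviates from its mean by a given amount only with negligible probability.

(N) {\it Nonuniform systems.} Let $G_m$ be the set of $x$ such that the bounds hold at every $x_j$, $j\in\mathbb Z$, with $Q=e^{\eta(m+|j|)}$. For every $\eta>0$, the complement of $G_m$ has negligible measure.

Class (U) contains the connected Axiom~A attractors of maps in any dimension. It also contains the chaotic Axiom~A attractors of flows whenever $f$ is ergodic, which is true for all but countably many $T$. Class (N) contains the H\'enon attractors at the Benedicks-Carleson parameters~\cite{BC}. These inclusions are checked after the proof of Theorem~1.

I now define the estimator. Let $\pi_m$ be the list of ranks of $z_1,\dots,z_m$, equal values being ranked by time. Then $K_P(m)=H(\pi_m)$, where $H$ is the Shannon entropy. If $\sigma(m)$ is the standard deviation of $z_m$ within a cylinder, the relative entropy of Ref.~\cite{Politi} is
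\begin{equation}
\tilde K_P(m)=K_P(m)+D\langle\ln\sigma(m)\rangle ,
\label{politi}
\end{equation}
where the cylinders are weighted by their probabilities. The increments of $K_P$ and $\tilde K_P$ from $m$ to $m+1$ are denoted by $k_P(m)$ and $\tilde k_P(m)$.

Cover $\mathbb R^d$ with two cubic grids of meshes $\varepsilon$ and $\delta$. Each is shifted by its mesh times an independent uniform vector of $[0,1)^d$. Let $A$ be the $\varepsilon$-box containing $x_1$, and $B_n$ the $\delta$-box containing $x_n$. For given shifts, define
\begin{equation}
\hat K(n)=K_P(n)+H(A,B_n\,|\,\pi_n).
\label{new}
\end{equation}
The last term is the mean entropy of the two ends of a cylinder. An isotropic section of width $\sigma$ would have entropy close to $D\ln(\sigma/\delta)$ at resolution $\delta$, which is the link with Eq.~(\ref{politi}). Equation~(\ref{new}), however, assumes nothing about the shape of the sections. The estimator is
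\[
\hat k(m)=\hat K(m+1)-\hat K(m),
\]
where both terms use the same grids, with
\begin{equation}
\varepsilon=e^{-am},\quad \delta=e^{-bm},\quad 0<b<a<b+\lambda .
\label{scales}
\end{equation}

The inequalities have a geometric meaning. After $m$ steps, the trajectories leaving $A$ form a sheet which is much thinner than $\delta$, because $a>b$. The sheet is much wider than $\delta$ in every unstable direction, because $a<b+\lambda$. The last box thus cuts out a flat piece of unstable manifold, whatever the pattern.

Ordinal methods also require that near ties be rare.

(T) The probability that two of $z_1,\dots,z_{m+1}$ differ by less than $\sqrt\delta$ is negligible.

An arbitrarily weak linear filter enforces this condition.

{\it Lemma.} In class (N), the signal $z_j+t\cdot x_j$ satisfies (T) for Lebesgue almost every small $t\in\mathbb R^d$.

A small filter preserves the embedding, and it does not affect $h_{KS}$ or the class of the system. In the following statements and proofs, probabilities and the mean $\E$ include the random shifts.

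{\it Theorem 1.} Assume (T) and Eq.~(\ref{scales}). Suppose that the system is in class (U), or that it is in class (N) and $a>\ln L$. Then
\begin{equation}
\E\,|\hat k(m)-h_{KS}|\le Ce^{-cm}.
\label{main}
\end{equation}

By the Markov inequality and the Borel-Cantelli lemma, the convergence is also exponential for almost every fixed pair of shifts. In class (U), $a$ and $b$ can be arbitrarily small. The correction is at most $d(a+b)m+O(1)$, so the pattern then carries all but a small fraction of the entropy.

{\it Theorem 2.} Assume in addition that, for some $\beta\in(0,1)$ and all Lipschitz functions $\psi$,
\begin{equation}
|\mathrm{Cov}(\psi,\psi\circ f^n)|\le C\|\psi\|_{\rm Lip}^2\,n^{-\beta}.
\label{mix}
\end{equation}
Let $\hat k_N$ be obtained by replacing probabilities with frequencies in $N$ consecutive windows of one trajectory. If $m=\lfloor c_0\ln N\rfloor$ with $c_0>0$ small enough, then $\E|\hat k_N-h_{KS}|\le CN^{-c}$.

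For the comparison with earlier estimators, consider the suspension of the cat map $S$. This is the flow $\Phi_s(\xi,\theta)=(\xi,\theta+s)$ on $\mathbb T^2\times\mathbb R$, with $(\xi,\theta+1)$ identified with $(S\xi,\theta)$. Its SRB measure is the volume, so $D=3$. For irrational $T$ it belongs to class (U).

{\it Theorem 3.} For this flow, any irrational $T>0$, any observable giving an embedding, and almost every small filter $t$,
\begin{align*}
\limsup_{m\to\infty}\,m\,[k_P(m)-h_{KS}]&\ge4,\\
\limsup_{m\to\infty}\,m\,[\tilde k_P(m)-h_{KS}]&\ge1 .
\end{align*}

Thus Eq.~(\ref{politi}) keeps an algebraic bias, even with the exact $D$, on signals for which Eq.~(\ref{main}) holds.

Several ingredients have earlier sources. Conditioning on the initial state recalls Birch's bounds for functions of Markov chains~\cite{Birch}. The growth of coarse-grained entropy at the rate $h_{KS}$ was studied heuristically and numerically in Refs.~\cite{LB,FPV}. The charts and unstable partitions used below are those of Pesin theory~\cite{LY,BaP}, and the random filter follows the prevalence method of Ref.~\cite{SYC}.

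{\bf Validation}: I first collect the geometric estimates, and then prove Theorem~1 in five steps.

Throughout, $m$ is large and $\ell$ stands for $e^{K\eta m}$, where $K$ is independent of $\eta$ and may change from line to line. By Eq.~(\ref{scales}), the quantities $\delta$, $\varepsilon/\delta$ and $\delta e^{-\lambda m}/\varepsilon$ are negligible. So is $L^m\varepsilon$ when $a>\ln L$. Fix $\eta$ so small that the finitely many positive powers of these quantities used below remain negligible after multiplication by $\ell$.

For $x\in G_m$, give $E^u(x_j)$ and $E^{cs}(x_j)$ the respective norms
\[
\sum_{n\ge0}e^{(\lambda-\eta)n}|Df^{-n}v|,\qquad
\sum_{n\ge0}e^{-2\eta n}|Df^{n}v|,
\]
and take the maximum on their sum. This distorts lengths by at most $CQ^2$. In the resulting Lyapunov charts, the linear part of $f$ stretches $E^u$ by at least $e^{\lambda-\eta}$ and $E^{cs}$ by at most $e^{2\eta}$. The remainder has Lipschitz constant at most $\eta$ on a ball of radius $cQ^{-2}$, and its derivative has Lipschitz constant at most $CQ^2$.

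The local unstable manifolds are invariant graphs of slope at most one in these charts. The density of $\mu$ at a point $w$ of the manifold through $x_j$ is proportional to $\prod_{n\ge1}J(x_{j-n})/J(f^{-n}w)$. These standard results~\cite{LY,BaP} give the following, for $0\le j\le2m$.

(P1) The unstable manifold of $x_j$ contains a disk $W(x_j)$, which is the graph $\gamma(e)=x_j+e+O(\ell|e|^2)$, of slope $O(\ell|e|)$, over the ball $|e|\le1/\ell$ in $E^u(x_j)$. For $w,w'\in W(x_j)$ and $0\le n\le2m$,
\[
|f^{-n}w-f^{-n}w'|\le\ell e^{-\lambda n}|w-w'| .
\]

(P2) The logarithm of the density of $\mu$ along $W(x_j)$ has Lipschitz constant at most $\ell$.

I also need an estimate for orbits that stay in the charts. Let $r$ be a small constant in class (U), and $r=1/\ell$ otherwise.

(P3) Suppose that $|y_j-x_j|\le r$ for $1\le j\le m$, $|y_1-x_1|\le C\varepsilon$ and $|y_m-x_m|\le C\delta$. Then
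\[
\max_{1\le j\le m}|y_j-x_j|\le\ell\delta,\qquad
\mathrm{dist}(y_m,W(x_m))\le\ell\varepsilon .
\]

To see this, follow the separation in the charts. As long as its $E^{cs}$ component dominates, it grows by at most $e^{2\eta}+\eta$ per step. Once the $E^u$ component dominates, it keeps dominating and grows until time $m$. This gives the first bound. The second holds because the distance from the unstable graph, measured along $E^{cs}$, grows by at most $e^{2\eta}+2\eta$ per step.

Introduce the two labels
\[
Z=(\pi_m,A,B_m),\qquad Z'=(\pi_m,A,B_{m+1}).
\]
Since $\pi_{m+1}$ determines $\pi_m$, the chain rule gives
\begin{equation}
\hat k(m)=H(B_{m+1}|Z)-H(B_m|Z')+H(\pi_{m+1}|Z').
\label{chain}
\end{equation}
Call $y$ a {\it companion} of $x$ for one of these labels if it is drawn from $\mu$ conditioned on having the same label as $x$. A companion is itself distributed according to $\mu$.

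{\it Step 1: companions stay close.} I claim that, except with negligible probability, $|x_j-y_j|\le r/2$ for $1\le j\le m$. If $a>\ln L$, this follows from $|x_j-y_j|\le CL^m\varepsilon$.

In class (U) it follows from the pattern. Divide the interval $\varphi(X)$ by finitely many equally spaced points $v_k$. Let $\psi_k$ be the ramp equal to $1$ below $v_k$ and to $0$ above $v_{k+1}$. The means of $\psi_k(z)$ increase strictly with $k$. Let $Y_m$ be the set where all their time averages are closer to the means than a third of the smallest gap between means. Its complement has negligible measure.

Suppose that $x,y\in Y_m$, with $z_j(x)\le v_k$ and $z_j(y)\ge v_{k+2}$. Then
\begin{align*}
\mathrm{rank}\,z_j(x)&\le\sum_{i=1}^m\psi_k(z_i(x))\\
&<\sum_{i=1}^m\psi_{k+1}(z_i(y))\le\mathrm{rank}\,z_j(y).
\end{align*}
Equal patterns therefore force all $m$ values to agree within three spacings. This controls $|x_j-y_j|$ for $j\le m-d+1$, and the remaining steps cost at most a factor $L^d$. A small enough spacing proves the claim.

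By (P3), companions for $Z'$ then differ by at most $\ell\delta\ll\sqrt\delta$ up to time $m+1$. By (T), they have the same $\pi_{m+1}$ except with negligible probability. Given $\pi_m$, there are only $m+1$ choices for $\pi_{m+1}$. Fano's inequality shows that the last term of Eq.~(\ref{chain}) has negligible mean.

{\it Step 2: the labels are constant on plaques.} For $x\in G_m$ define the plaques
\[
P(x)=W(x_m)\cap B_m,\quad P'(x)=W(x_m)\cap f^{-1}B_{m+1}.
\]
Their diameter along the unstable manifold is $O(\delta)$, far below the radius of $W$. If $P(y)$ meets $P(x)$, it therefore lies in $W(x_m)$ and in the same box, and conversely. Two plaques $P$ are thus equal or disjoint, and so are two plaques $P'$. Pull them back by $f^m$ and treat all uncovered points as single atoms. This defines measurable partitions $\mathcal F$ and $\mathcal F'$, which determine $B_m$ and $B_{m+1}$, respectively.

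By (P1), an orbit ending in either plaque stays within $\ell\delta$ of the orbit of $x$. By (T), it has the same $\pi_m$, unless $x$ belongs to a negligible set. At time $1$ it is within $\ell\delta e^{-\lambda m}$ of $x_1$. The probability that a wall of the $\varepsilon$-grid passes so close to $x_1$ is at most $\ell\delta e^{-\lambda m}/\varepsilon$. Hence $Z$ agrees with an $\mathcal F$-measurable variable $\bar Z$ except with negligible probability. The same holds for $Z'$ and $\mathcal F'$.

{\it Step 3: the plaques of companions are cut alike.} Let $q_x$ be the law of $B_{m+1}$ given $\mathcal F$, and $q'_x$ the law of $B_m$ given $\mathcal F'$. For $x\in G_m$, take Lebesgue measure on the ball $|e|\le R\delta$ in $E^u(x_m)$, divide it by $\delta^u$, and call $\nu_x$ its image under $\gamma$. The constant $R$ is so large that all the sets below lie well inside this disk. Put
\[
V=\nu_x(B_m),\qquad V'=\nu_x(f^{-1}B_{m+1}).
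\]
By (P1) and (P2), for every $\delta$-box $B$,
\begin{equation}
\begin{split}
q_x(B)&=[1+O(\ell\delta)]\,\nu_x(B_m\cap f^{-1}B)/V,\\
q'_x(B)&=[1+O(\ell\delta)]\,\nu_x(B\cap f^{-1}B_{m+1})/V'.
\end{split}
\label{laws}
\end{equation}

Set $\zeta=\ell(\delta+\varepsilon/\delta)$, which is negligible. Let $\omega(x)$ be the $\nu_x$-measure of the points $w$ such that $w$ or $fw$ lies within $C\zeta\delta$ of a wall of the $\delta$-grid. Since $\nu_x$ does not depend on the grids, the mean of $\omega(x)$ over the shifts is $O(\zeta)$.

Define $g(w)$ by letting $\delta^ue^{g(w)}$ be the volume of the flat section of the $\delta$-box of $w$ by the plane $w+E^u(w)$. The function $g$ is bounded above. If $w$ is farther than $s\delta$ from the walls, then $e^{g(w)}\ge cs^u$. Consequently,
\begin{equation}
\mathrm{Prob}(e^g\le s)\le Cs^{1/u},\qquad \E g^2\le C .
\label{tail}
\end{equation}
Replacing $\gamma$ and $f\circ\gamma$ by their linear approximations moves points by $O(\ell\delta^2)$. This can change the boxes only for points counted in $\omega$, so
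\begin{equation}
\begin{split}
V&=e^{g(x_m)}+O(\omega),\\
J(x_m)V'&=e^{g(x_{m+1})}+O(\omega).
\end{split}
\label{flat}
\end{equation}
Call $x\in G_m$ {\it regular} if $\omega(x)\le\zeta^{1/2}$ and both exponentials in Eq.~(\ref{flat}) exceed $\zeta^{1/4}$. The probability of not being regular is negligible.

Let $x$ be regular and let $y\in G_m$ be a companion that stays close as in Step~1. By (P1), every orbit ending on the disk that carries $\nu_y$ satisfies the hypotheses of (P3) with respect to $x$. That disk therefore lies within $\ell\varepsilon$ of $W(x_m)$. Both disks are flat up to $O(\ell\delta^2)$. Their tangent planes thus make an angle $O(\zeta)$, and there is an isometry between the planes which moves the points under consideration by $O(\zeta\delta)$.

Through the two graphs, this isometry matches $\nu_x$ with $\nu_y$ on the relevant sets. Matched points lie in the same box, and so do their images, unless the point on $W(x_m)$ is counted in $\omega(x)$. The numerators in Eq.~(\ref{laws}) for $x$ and $y$ therefore differ by at most $2\omega(x)$ in total, while $V,V'\ge c\zeta^{1/4}$. For companions for $Z$ this gives $\|q_x-q_y\|_1\le C\zeta^{1/4}$. Hence $\E\|q_x-q_y\|_1$ is negligible. The same holds for $q'$ and companions for $Z'$.

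{\it Step 4: the labels can be replaced by the plaques.} Fix the shifts in this step. Let $I$ be the indicator vector of $B_{m+1}$, so that $q=\E[I|\mathcal F]$, and put $p=\E[I|Z]$. For any vector of signs $s(Z)$, the product $s(\bar Z)\cdot(I-q)$ has zero mean. Therefore
\begin{align*}
\E\|p-\E[q|Z]\|_1&=\max_s\E[s(Z)\cdot(I-q)]\\
&\le4\,\mathrm{Prob}(Z\ne\bar Z).
\end{align*}
Jensen's inequality gives $\E\|q-\E[q|Z]\|_1\le\E\|q_x-q_y\|_1$. By Steps~2 and 3, $\E\|p-q\|_1$ is negligible on average over the shifts.

Both $p$ and $q$ are carried by the boxes that meet $f(B_m\cap X)$, whose number is bounded independently of $m$. Since $-s\ln s$ is H\"older continuous with exponent $1/2$ on $[0,1]$,
\[
|H(B_{m+1}|Z)-H(B_{m+1}|\mathcal F)|\le C(\E\|p-q\|_1)^{1/2}.
\]
The same argument compares $H(B_m|Z')$ with $H(B_m|\mathcal F')$, because $f^{-1}$ is also Lipschitz on $X$.

{\it Step 5: the shape of the boxes cancels.} Up to an error of negligible absolute mean, Eq.~(\ref{chain}) has become
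\[
\hat k(m)=\int\ln\frac{q'_x(B_m)}{q_x(B_{m+1})}\,d\mu(x).
\]
For regular $x$, Eqs.~(\ref{laws}) and (\ref{flat}) show that the integrand equals
\begin{equation}
\ln J(x_m)+g(x_m)-g(x_{m+1})
\label{cob}
\end{equation}
up to $O(\zeta^{1/4})$. The integrand has bounded second moment, because $q_x$ and $q'_x$ have supports of bounded size. So does expression~(\ref{cob}), by Eq.~(\ref{tail}). The Cauchy-Schwarz inequality makes the contribution of the other points negligible. Finally, the two terms in $g$ have equal integrals because $\mu$ is invariant, and Eq.~(\ref{pesin}) gives $h_{KS}$. This proves Theorem~1.

{\it Check of the models.} Axiom~A attractors satisfy Eq.~(\ref{hyp}) uniformly, with the flow direction, if any, included in $E^{cs}$. The attractor of a flow is connected because it has a dense orbit. Exponential bounds for the deviations of time averages are known for maps and, in continuous time, for flows~\cite{LD}.

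These bounds pass to an ergodic sampled flow as follows. Let $\psi$ be continuous with zero mean, let $\bar\psi_k$ be its average over $k$ samples, and set $\chi=\max_{0\le s\le T}|\bar\psi_k\circ\Phi_{-s}|$, where $\Phi$ is the flow. The ergodic theorem and equicontinuity in $s$ give $\int\chi\,d\mu\to0$ as $k\to\infty$. Moreover, $|\bar\psi_m|$ is at most the continuous-time average of $\chi$ over the window, plus $O(k/m)$. It suffices to apply the known bound to $\chi$, with $k$ large and fixed.

For the H\'enon attractors, Benedicks and Young~\cite{BY} decompose typical orbits into excursions from a set on which the stable and unstable directions are uniformly transversal. The lengths of the excursions have an exponential tail. An excursion of length $n$ stretches unstable vectors by at least $e^{\lambda_1n}$, with $\lambda_1>0$. Since areas contract, stable vectors grow by at most a constant between any two returns.

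For any $\eta'>0$, a union bound shows that, except with negligible probability, the excursion containing time $j$ is shorter than $\eta'(m+|j|)$ for every $j$. The incomplete excursions at the ends of an $n$-step segment from $x_j$ then cost a factor at most $C^{\eta'(2m+2|j|+n)}$. Likewise, $\|\Pi(x_j)\|\le C^{1+\eta'(m+|j|)}$. Taking $\eta'$ small gives (N) for any $\lambda<\lambda_1$.

Condition~(\ref{mix}) holds for mixing Axiom~A attractors of maps~\cite{Bowen} and for these H\'enon attractors~\cite{BY}. For an open and dense set of smooth Axiom~A flows, correlations of smooth functions decay faster than any power~\cite{FMT}. Smoothing a Lipschitz function then gives Eq.~(\ref{mix}) for some $\beta$.

{\it Proof of the Lemma.} Put $\rho=\delta^{1/4}$ and fix $1\le i<j\le m+1$. I first show that $|x_i-x_j|\le\rho$ has negligible probability, uniformly in $i$ and $j$.

Let $n$ be the least multiple of $j-i$ with $\ell e^{-\lambda n}\le1/2$. Either $n=j-i$ or $n=O(\eta m)$. In both cases $i+n\le2m$, and $|x_i-x_j|\le\rho$ implies $|x_i-x_{i+n}|\le\rho'$ with $\rho'=e^{O(\eta m)}\rho$.

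Form plaques at time $i+n$ as in Step~2, with a random grid of mesh $\rho^{1/2}$. Suppose that two points $w,w'$ of one plaque are each moved by at most $\rho'$ under $f^{-n}$. Then (P1) gives $|w-w'|\le2\rho'+|w-w'|/2$, so such points fill a set of diameter at most $4\rho'$. Except with negligible probability, $x\in G_m$ and $x_{i+n}$ is farther than $\rho^{3/4}$ from the walls. By (P2), the set then has conditional measure at most $C(\rho'/\rho^{3/4})^u$ in the plaque, which is negligible.

If instead $|x_i-x_j|>\rho$, the vectors $t$ for which the filtered values differ by less than $\sqrt\delta=\rho^2$ form a slab of width at most $2\rho$. Summing over $i$ and $j$ shows that the probability in (T) has negligible integral over a ball of vectors $t$. The Markov inequality and the Borel-Cantelli lemma complete the proof.

{\it Proof of Theorem 2.} Consider the label $(\pi_n,A,B_n)$ for $n=m$ or $m+1$, and put $\rho=\varepsilon^2L^{-m-1}$. Moving $x$ within $X$ by $\rho$ moves the whole window by at most $\varepsilon^2$. By (T) and the randomness of the grids, no such move changes the label, except with a negligible probability $\alpha$.

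Take a partition of unity on $X$ made of $O(\rho^{-d})$ functions $\psi_k$, with supports of diameter at most $\rho$ and Lipschitz norms $O(1/\rho)$. Choose $w_k\in X$ in each support. Outside the exceptional set, the indicator vector of the label of $x$ is the average of those of the $w_k$, with weights $\psi_k(x)$. By Eq.~(\ref{mix}), the time average of each $\psi_k$ has standard deviation $O(\rho^{-1}N^{-\beta/2})$. The total variation distance $\Delta$ between the empirical and the true law of the label thus satisfies
\[
\E\Delta\le C\alpha+C\rho^{-d-1}N^{-\beta/2}.
\]
For small $c_0$ this is $O(N^{-c})$. The label takes at most $e^{Cm\ln m}$ values, so the two entropies differ by at most $C\sqrt\Delta\,m\ln m$. Together with Theorem~1, this proves the claim.

{\it Proof of Theorem 3.} Let $\varphi$ and $z_j$ now refer to the filtered signal. Write $\partial_u\varphi$ for the derivative along the unstable direction and $\dot\varphi$ for the derivative along the flow. The unfiltered delay map is an immersion, so $\partial_u\varphi$ is an affine function of $t$ whose gradient is bounded away from zero. For almost every $t$, it follows that $\partial_u\varphi\ne0$ almost everywhere. I first show that
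\begin{equation}
K_P(m)\ge mh_{KS}+[4-o(1)]\ln m .
\label{four}
\end{equation}

Let $x,y\in Y_m$ share a pattern. By Step~1 they stay within a distance $r$, which can be any small constant. The dynamics is linear in $(\xi,\theta)$. Hence $y_j$ differs from $x_j$ by a time shift $s$, independent of $j$, and by unstable and stable displacements of orders
\[
\alpha_ue^{-(m-j)h_{KS}}\quad\text{and}\quad\alpha_se^{-jh_{KS}},
\]
with $|s|,|\alpha_u|,|\alpha_s|\le Cr$. The volume element is at most $Ce^{-mh_{KS}}ds\,d\alpha_u\,d\alpha_s$. Every cylinder therefore meets $Y_m$ in a set of measure at most $Ce^{-mh_{KS}}$.

Fix $\kappa\in(0,1)$. I claim that, for $x$ in a set of probability $1-o(1)$, all such $y$ satisfy
\begin{equation}
|s|\le Cm^{-2+\kappa},\qquad|\alpha_u|,|\alpha_s|\le Cm^{-1+\kappa}.
\label{sizes}
\end{equation}

Condition on the initial phase $\theta$. The phase visits any arc with bounded gaps. For each of one or two arcs, one can thus select $n\asymp m/\ln^2m$ visits in the middle third of the window, all at least $\ln^2m$ apart. The cat map is coded by a mixing Markov chain~\cite{AW}, and $O(\ln m)$ symbols locate a point within $m^{-3}$. Up to this error, and except with probability $o(1)$, the coordinates $\xi$ at the selected times can therefore be coupled to independent uniform points. This remains true if one time near an end of the window is added.

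There are points $w,w'$ with $\partial_u\varphi\ne0$ such that $\varphi(w)=\varphi(w')$ and $\dot\varphi(w)>\dot\varphi(w')$. Otherwise $\dot\varphi$ would almost everywhere be a function of $\varphi$. Invariance gives $\int F(\varphi)\dot\varphi\,d\mu=0$ for all continuous $F$, so $\dot\varphi$ would vanish, contradicting the embedding.

Select visits to small arcs around the phases of $w$ and $w'$. Near each of these points, the law of $\varphi$ on a fiber dominates a multiple of Lebesgue measure on a common interval. Put $\rho=m^{-2+\kappa}$. Count the pairs of independent points, one near $w$ and one near $w'$, whose values differ by an amount in $[\rho,2\rho]$. The count has mean at least $cn^2\rho\to\infty$. Keeping only the uniform components of the laws, its variance is $O(n^2\rho+n^3\rho^2)$. By Chebyshev's inequality such a pair exists with probability $1-o(1)$, and likewise for $[-2\rho,-\rho]$.

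For small $r$, the shift $s$ changes both differences by at least $c|s|$, in the direction of the sign of $s$. The other displacements are negligible in the middle third. Neither pair can change order, so $|s|\le C\rho$.

Next let $k$ be one of the first or last $d$ times, and put $\rho'=m^{-1+\kappa}$. Suppose that $|\partial_u\varphi(x_k)|\ge\tau>0$, and select visits to a small arc around the phase of $x_k$. Each independent point has its value in $z_k+[\rho',2\rho']$ with probability at least $c_\tau\rho'$, and similarly below $z_k$. Since $n\rho'\to\infty$, both intervals are hit with probability tending to one. By stationarity, the excluded event has arbitrarily small probability when $\tau$ is small.

The two enclosing values move by $O(\rho)$ from $x$ to $y$, so $|z_k(y)-z_k(x)|\le C\rho'$. The embedding turns these bounds into the bounds on $\alpha_u$ and $\alpha_s$ in Eq.~(\ref{sizes}).

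If $\mathcal C(x)$ is the cylinder of $x$, then
\[
K_P(m)\ge-\int_{Y_m}\ln\mu(\mathcal C(x)\cap Y_m)\,d\mu(x)-\ln2 .
\]
The measure inside the logarithm is always at most $Ce^{-mh_{KS}}$. With probability $1-o(1)$ it is at most $Ce^{-mh_{KS}}m^{-4+3\kappa}$. Since the complement of $Y_m$ is negligible and $\kappa$ is arbitrary, Eq.~(\ref{four}) follows.

It remains to bound the widths from below. For small $v$, the event $|x_i-x_j|\le v$ with $i\ne j$ requires $(S^k-1)\xi$ to lie within $Cv$ of the origin of the torus. Here $\xi$ is the fiber coordinate of $x_i$, and $k\ne0$ is the integer nearest to $(j-i)T$. This point is uniformly distributed, so the event has probability $O(v^2)$. Thus $\E|x_i-x_j|^{-1}\le C$. Drawing $t$ uniformly from a small ball, the slab estimate gives
\begin{equation}
\mathrm{Prob}(|z_i-z_j|\le v)+\mathrm{Prob}(|\partial_u\varphi|\le v)\le Cv .
\label{slab}
\end{equation}

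Cut the unstable lines at time $m$ at the sides of the unit square, at the zeros of $\partial_u\varphi$, and wherever two values in the window coincide. Let $\Lambda$ be the length of the segment containing $x_m$. If $\Lambda\le v/m$, then $x_m$ is within $v/m$ of a side, or $|\partial_u\varphi(x_m)|\le Cv/m$, or
\[
|z_i-z_j|\le C(v/m)e^{-(m-j)h_{KS}}\quad\text{for some }i<j .
\]
Summing Eq.~(\ref{slab}) over these events gives $\mathrm{Prob}(m\Lambda\le v)\le Cv$.

On each segment the pattern is constant, the conditional measure is uniform, and $\varphi$ is monotone. Conditioning lowers differential entropy, and the Gaussian maximizes it at given variance. For fixed $t$, therefore,
\[
\langle\ln\sigma(m)\rangle\ge\int\ln\big(\Lambda\,|\partial_u\varphi(x_m)|\big)\,d\mu-\tfrac12\ln(2\pi e).
\]
The negative part of $\langle\ln\sigma(m)\rangle+\ln m$ thus has bounded mean over $t$. By Fatou's lemma, for almost every $t$ it is bounded along a sequence of window lengths. Along that sequence, Eq.~(\ref{four}) and $D=3$ give
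\[
\tilde K_P(m)\ge mh_{KS}+[1-o(1)]\ln m .
\]
If either inequality of Theorem~3 failed, summing the increments would contradict this bound or Eq.~(\ref{four}). The proof is complete.

In summary, an ordinal pattern can resolve different directions at different rates. In the flow above it fixes the phase to about $m^{-2}$, while the typical final width is at least of order $m^{-1}$ for infinitely many $m$. A single width cannot account for both scales. The entropy of the cylinder ends replaces them with resolutions that are held fixed while the window grows, and its increment gives $h_{KS}$ with exponential accuracy.

These results are asymptotic and concern noise-free signals. I have not optimized the constants or tested the method numerically, and the hypotheses are not established for the four models simulated in Ref.~\cite{Politi}. The choice of $a-b$ requires a lower bound on the expansion rate. In class (N), the condition $a>\ln L$ makes the first box so fine that it almost determines the pattern, so the economy of ordinal coding is retained only in class (U). Whether coarser boxes suffice in the presence of homoclinic tangencies remains open.

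\end{document}
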